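\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Fs}{\boldsymbol{F}_s}
\newcommand{\KK}{\boldsymbol{K}}
\newcommand{\CCC}{\boldsymbol{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}


\title[Finite zeta values modulo one]{On the distribution modulo one of Carlitz finite zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

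\begin{document}

\begin{abstract}
A Carlitz finite zeta value is a family of residues $w_P$, one for each prime $P$ of $\FF_q[\theta]$. We study the fractional parts $w_P/P$. Let $w$ be any polynomial in finite zeta and multi-zeta values, possibly twisted in the sense of Pellarin and Perkins. We prove that, unless $w$ belongs to an explicit trivial subring, a ball of radius $q^{-h}$ contains $w_P/P$ for only $O(q^{d-\delta h})$ primes of degree $d\geq h$, where $\delta>0$ depends on $w$ alone. Thus every non-zero finite multi-zeta value of Thakur has nearly maximal size modulo almost every prime, and is equidistributed after multiplication by a random polynomial of small degree. It also follows that an algebraic relation among these values holds either for all large primes or for a set of primes which is sparse by a power. We determine the algebraic relations among twisted finite zeta values, and we prove the two conjectures of Pellarin and Perkins about them.
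\end{abstract}

\maketitle

\section{Introduction}

We fix a power $q$ of a prime number $p$ and we put $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. The letter $P$ always stands for a prime of $A$, that is, a monic irreducible polynomial, and $d$ for its degree. We also fix $s\geq0$ variables and we put $\Fs=\FF_q(t_1,\ldots,t_s)$. By an {\em index} we mean a pair $\fs=(n;I)$ with $n\geq1$ and $I\subset\{1,\ldots,s\}$. With $A^+(i)$ the set of monic polynomials of degree $i$, the {\em twisted power sums} and the {\em twisted multiple $A$-harmonic sums} are
$$S_i(\fs)=\sum_{a\in A^+(i)}a^{-n}\prod_{\iota\in I}a(t_\iota),\qquad
F_d(\fs_1,\ldots,\fs_r)=\sum_{d>i_1>\cdots>i_r\geq0}S_{i_1}(\fs_1)\cdots S_{i_r}(\fs_r).$$
The second sum can be reduced modulo any prime of degree $d$. This gives the {\em finite multi-zeta value}
$$Z_\AAA(\fs_1,\ldots,\fs_r)=\big(F_{\deg P}(\fs_1,\ldots,\fs_r)\bmod P\big)_P\in\AAA_s:=\prod_P\frac{\Fs[\theta]}{P\Fs[\theta]}\Big/\bigoplus_P\frac{\Fs[\theta]}{P\Fs[\theta]}.$$
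For $r=1$ these are the finite zeta values of Pellarin and Perkins \cite{PP}, who write $Z_\AAA(n;s)$ when $I=\{1,\ldots,s\}$. For $s=0$ they are the finite versions of Thakur's multi-zeta values, studied in \cite{CM,SHI,TSU}. The paper \cite{PP} also introduces finite counterparts of the Carlitz period and of the Anderson-Thakur function:
$$\widehat\pi=\big(-1/P'\big)_P,\qquad\widehat\omega(t_\iota)=\big(1/P(t_\iota)\big)_P.$$

Reduction modulo $P$ embeds the field $\KK=\bigcup_\nu\Fs(\theta^{1/q^\nu})$ in $\AAA_s$. We denote by $\ZZZ_s$ the $\KK$-subalgebra of $\AAA_s$ generated by all the finite multi-zeta values, by $\widehat\pi^{\pm1}$ and by the $\widehat\omega(t_\iota)^{\pm1}$. It contains the subring
$$\ZZZ_s^{\rm rat}=\Fs(\theta)\big[\widehat\omega(t_1)^{\pm1},\ldots,\widehat\omega(t_s)^{\pm1}\big],$$
which is just $K$ if $s=0$. We represent each $w\in\AAA_s$ by polynomials $w_P\in\Fs[\theta]$ of degree $<d$, so that $w_P/P\in\Fs((1/\theta))$ is the analogue of a point of the interval $[0,1)$. Our main result says that these points do not cluster.

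\begin{Theorem}\label{main}
Let $w$ be an element of $\ZZZ_s$ which is not in $\ZZZ_s^{\rm rat}$. There exist $C,\delta>0$ such that, for all integers $0\leq h\leq d$ and all $\alpha\in\Fs((1/\theta))$,
$$\#\Big\{P\;;\;\deg P=d,\ \deg_\theta\Big(\frac{w_P}{P}-\alpha\Big)<-h\Big\}\leq C\,q^{d-\delta h}.$$
\end{Theorem}

There are about $q^d/d$ primes of degree $d$. The estimate is therefore non-trivial as soon as $h$ exceeds a constant multiple of $\log d$, and it remains valid down to the finest scale $h=d$. No condition on $q$ is needed. For $s=0$ the hypothesis is necessary, because if $w\in K$ then $w_P/P$ lies within $O(q^{-d})$ of a fixed finite set.

\subsection*{Algebraic relations}
The extreme case $h=d$ bounds the number of primes at which a relation can hold by accident.

\begin{Theorem}\label{vanishing}
For each non-zero $w\in\ZZZ_s$ there is $\delta>0$ such that $w_P=0$ for only $O(q^{(1-\delta)d})$ primes of degree $d$. In particular, $\ZZZ_s$ is an integral domain.
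\end{Theorem}

In depth one we can say exactly which relations exist.

\begin{Theorem}\label{independence}
The elements $\widehat\pi$, $\widehat\omega(t_1),\ldots,\widehat\omega(t_s)$ and $Z_\AAA(n;I)$, where
$$n\not\equiv|I|\pmod{q-1},\qquad\text{and}\quad p\nmid n\ \text{ if }I=\emptyset,$$
are algebraically independent over $\KK$. The other finite zeta values lie in the field that they generate: we have $Z_\AAA(pn;\emptyset)=Z_\AAA(n;\emptyset)^p$, and
$$Z_\AAA(n;I)\in\KK\cdot\frac{\widehat\pi^n}{\prod_{\iota\in I}\widehat\omega(t_\iota)}\qquad\text{if }n\equiv|I|\pmod{q-1}.$$
\end{Theorem}

The next statement consists of Conjectures 8 and 24 of \cite{PP}. Here $\ell_q(n)$ is the sum of the base-$q$ digits of $n$.

\begin{Corollary}\label{conjectures}
For $n\geq1$ and $s\geq0$, we have $Z_\AAA(n;s)=0$ if and only if $n\equiv s\pmod{q-1}$ and $\ell_q(n)>s$. The element $\widehat\pi$ is transcendental over $K$.
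\end{Corollary}

\subsection*{Application to the size of finite multi-zeta values}
We now take $s=0$, and we write $n$ for the index $(n;\emptyset)$. The hypothesis of Theorem \ref{main} is then satisfied by every finite multi-zeta value which does not vanish.

\begin{Theorem}\label{irrational}
A non-zero $K$-linear combination of values $Z_\AAA(n_1,\ldots,n_r)$ with $r\geq1$ does not belong to $K$.
\end{Theorem}

\begin{Corollary}\label{size}
Let $w\in\ZZZ_0\setminus K$; for instance, let $w$ be a non-zero finite multi-zeta value.
\begin{enumerate}
\item There is $c>0$ such that $\deg w_P\geq d-c\log d$ for all but $O(q^d/d^2)$ primes of degree $d$.
\item Let $h(d)\leq d$ be integers with $h(d)/\log d\to\infty$. For each $d$, choose $a_d\in A$ uniformly at random among the polynomials of degree $<h(d)$. Then, almost surely, the points $a_dw_P/P$ with $\deg P=d$ become equidistributed in $\FF_q((1/\theta))/A$ as $d\to\infty$.
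\end{enumerate}
\end{Corollary}

By \cite[Theorem 10]{PP}, the component of $Z_\AAA(n;0)$ at $P$ is the residue of the Bernoulli-Goss polynomial of order $q^d-1-n$. Hence all the above applies to these residues whenever $q-1\nmid n$. Over $\ZZ$, the counterpart of (1) would assert that, for odd $k\geq3$, the least non-negative residue of the Bernoulli number $B_{\ell-k}$ modulo a prime $\ell$ is at least $\ell/(\log\ell)^c$ for almost all $\ell$.

\subsection*{Earlier work}
In characteristic zero, the first non-vanishing results for finite zeta values were obtained very recently, by Matsusaka \cite{MAT} and Bachmann \cite{BAC}. In the Carlitz setting, the non-vanishing of $Z_\AAA(1;0)$ for $q>2$ follows from work of Angl\`es and Ould Douh \cite{AOD}. Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} proved a non-vanishing theorem for Bernoulli-Carlitz numbers modulo $P$. Pellarin and Perkins \cite{PP} showed that $\widehat\pi\notin K$ and that $\widehat\omega$ is transcendental. They also proved the ``if'' part of the first assertion of Corollary \ref{conjectures}, and its ``only if'' part when $n=1$, or when $s>0$ and $n\not\equiv s\pmod{q-1}$.

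In higher depth, Chang and Mishiba \cite{CM} expressed finite multi-zeta values through finite Carlitz multiple polylogarithms, and asked for a transcendence theory. Shi \cite{SHI} conjectured the dimensions of their spans. Tsui \cite{TSU} proved the corresponding upper bound and constructed a comparison map of Kaneko-Zagier type. We know of no earlier result on the distribution of the fractions $w_P/P$ for these values.

\subsection*{The method}
As in the work of Anderson and Thakur \cite{AT09}, harmonic sums are entries of a product of $d$ Frobenius twists of one triangular matrix, whose entries depend on an auxiliary variable $t$. A single congruence modulo $P$ has $d$ conjugates. They are linear in the product of the last $e$ factors, which has only $O(e)$ coefficients in $t$. If the residue has degree $\leq d-h$ and $e$ is a small multiple of $h$, there are enough equations to eliminate both this product and the residue. What is left is a determinant of degree $O(dq^{d-e})$ which is divisible by $P$.

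The difficulty is that the linear system may be degenerate. We show that its solutions always come from a conjugation-invariant subspace attached to a difference Galois group, and we analyze such subspaces. This step is in the spirit of Shidlovskii's lemma \cite{SHD} and of the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}, though neither is used. The Galois theory is that of Papanikolas \cite{PAP}.

\section{Proofs}

\subsubsection*{Basic notation}

\begin{itemize}
\item $\theta_i=\theta^{q^i}$ for $i\in\ZZ$; $l_i=(\theta-\theta_1)\cdots(\theta-\theta_i)$; $b_i(Y)=(Y-\theta_0)\cdots(Y-\theta_{i-1})$.
\item $t$: a new variable, and $\CCC=\Fs(t)$.
\item $\tau$: the $\CCC$-linear automorphism of $\KK(t)$ with $\tau(\theta_i)=\theta_{i+1}$.
\item For a function or a matrix $G$ over $\KK(t)$: $G_i=\tau^iG$, and $G(x)$ is the value at $t=x$.
\item $\Phi_{i,j}=\Phi_{j-1}\cdots\Phi_{i+1}\Phi_i$, for a square matrix $\Phi$ and $i\leq j$.
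\item $\OO$: the $\CCC$-algebra generated by the $\theta_i$, $(t-\theta_i)^{-1}$ and $(t_\iota-\theta_i)^{-1}$, $i\in\ZZ$.
\item For $\lambda=(\lambda_0,\ldots,\lambda_s)\in\ZZ^{s+1}$: $|\lambda|=\lambda_0+\cdots+\lambda_s$, and
$$\varphi^\lambda=(t-\theta)^{-\lambda_0}\prod_{\iota=1}^s(t_\iota-\theta)^{\lambda_\iota},\qquad\pi^\lambda(i)=\prod_{j=1}^{i-1}\varphi^\lambda_j(\theta)\quad(i\geq1).$$
\end{itemize}

We identify an index $(n;I)$ with the vector $\lambda$ such that $\lambda_0=n$, $\lambda_\iota=1$ for $\iota\in I$, and $\lambda_\iota=0$ otherwise. A non-zero element of $\CCC$ has neither a zero nor a pole at any $t=\theta_i$.

The $P$-adic valuation of $\Fs(\theta)$ extends uniquely to $\KK$, with the same residue field. The automorphism $\tau$ preserves its valuation ring, and $\tau^d$ acts trivially on the residue field. Consequently, if $G\in\KK(t)$ and $i\in\ZZ$ are fixed and $G_i$ is regular at $t=\theta$, then
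\begin{equation}\label{periodicity}
G_{d+i}(\theta)\equiv G_i(\theta)\pmod P\qquad\text{for all $P$ of large degree $d$.}
\end{equation}
We also have
\begin{equation}\label{basiccongruences}
b_d(Y)\equiv P(Y),\qquad l_{d-1}\equiv P'\pmod P.
\end{equation}

\subsection{Harmonic sums as matrix products}\label{matrices}

We use the following two formulas \cite[Theorems 1 and 7]{PP}. Let $\mu\geq1$, let $J=\{1,\ldots,\sigma\}$ and let $i\geq\mu$. There are polynomials $H,H'\in A[t_1,\ldots,t_\sigma][Y]$, independent of $i$, such that
\begin{align}
S_i(1;J)&=l_i^{-1}H(\theta_{i+1-\mu})\prod_{\iota\in J}b_{i+1-\mu}(t_\iota)&&\text{if }\sigma\leq\mu(q-1),\label{PPS}\\
F_i(1;J)&=l_{i-1}^{-1}H'(\theta_{i-\mu})\prod_{\iota\in J}b_{i-\mu}(t_\iota)&&\text{if }\sigma=1+\mu(q-1).\label{PPF}
\end{align}

\begin{Lemma}\label{interpolation}
Let $\fs=(n;I)$ be an index. There is $Q=Q^\fs\in\OO$, with no pole at $t=\theta_u$ for $u\geq1$, such that $S_i(\fs)=Q_i(\theta)\pi^\fs(i)$ for all large $i$. If $n\equiv|I|\pmod{q-1}$, there is $Q'\in\OO$, with no pole at $t=\theta$, such that $F_i(\fs)=Q'_i(\theta)\pi^\fs(i)$ for all large $i$.
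\end{Lemma}

\begin{proof}
Choose $e$ with $q^e\geq n+q$ and put $\sigma=|I|+q^e-n$. Apply $\tau^e$ to (\ref{PPS}), set $q^e-n$ of the variables equal to $\theta$, and rename the others $t_\iota$, $\iota\in I$. The left-hand side becomes $S_i(\fs)$.

On the right-hand side, $l_i^{-1}$ becomes $l_{i-1}^{-q^e}(\theta-\theta_i)^{-q^e}$, and the factor $H$ becomes a fixed polynomial in $\theta_{i+e+1-\mu}$ over $\Fs[\theta]$. Each factor $b_{i+1-\mu}$ becomes $\prod_{u=e}^{i+e-\mu}(x-\theta_u)$ with $x=\theta$ or $x=t_\iota$. We divide this by $\prod_{u=1}^{i-1}(x-\theta_u)$. The quotient is a constant of $\Fs(\theta)^\times$ times a fixed product, either of factors $x-\theta_{i+u}$ with $u\geq0$, or of factors $(x-\theta_{i+u})^{-1}$ with $u<0$. The total exponent of $l_{i-1}$ is $-n$. Since every element of $\Fs(\theta)$ is the value at $t=\theta$ of an element of $\CCC$, the first assertion follows.

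If $n\equiv|I|\pmod{q-1}$, then $\sigma\equiv1\pmod{q-1}$ and the same computation applies to (\ref{PPF}), where the denominator $\theta-\theta_i$ does not occur.
\end{proof}

Consider a list of {\em weights} $\lambda^{(1)},\ldots,\lambda^{(N)}\in\ZZ^{s+1}$ which includes the $s+1$ standard basis vectors. Let $T\cong\GG_m^{s+1}$ be the torus of the matrices $\diag(x^{\lambda^{(a)}})$, $x\in\GG_m^{s+1}$. Let $B\subset\GL_N$ be the group of the matrices whose diagonal lies in $T$, and whose $(a,b)$ entry, for $a\neq b$, vanishes unless $|\lambda^{(a)}|<|\lambda^{(b)}|$. We denote by $\chi^\lambda$ the character of $B$ which extends the character $x\mapsto x^\lambda$ of $T$. A {\em triangular system} is a matrix $\Phi\in B(\OO)$, for some list of weights, such that $\chi^\lambda(\Phi)=\varphi^\lambda$ for all $\lambda$.

Let $\Phi$ be a triangular system, and let $m$ be so large that only factors $t-\theta_u$ with $|u|<m$ occur in the denominators of $\Phi^{\pm1}$. Since $P$ does not divide $\theta-\theta_i$ for $0<i<d$, we get a matrix
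$$R=\big(\Phi_{m,d-m+1}(\theta)\bmod P\big)_P\in\GL_N(\AAA_s).$$

\begin{Lemma}\label{generation}
For each $w\in\ZZZ_s$ there is a triangular system such that, for every large $m$, $w$ is a polynomial over $\KK$ in the entries of $R$ and $R^{-1}$.
\end{Lemma}

\begin{proof}
We take for $\Phi$ a direct sum of blocks. By (\ref{basiccongruences}), the $1\times1$ blocks $\varphi^\lambda$, with $\lambda$ a standard basis vector, produce $\widehat\pi$ and the $\widehat\omega(t_\iota)^{-1}$ up to factors in $\KK^\times$. We call them the {\em basic blocks}.

Given $\fs_1,\ldots,\fs_r$, put $\Lambda_c=\fs_1+\cdots+\fs_c\in\ZZ^{s+1}$ and
$$y_c(i)=\pi^{\Lambda_c}(i)F_i(\fs_{c+1},\ldots,\fs_r),\qquad0\leq c\leq r,$$
where the sum $F_i$ of the empty list is $1$. With the last term omitted when $c=r$, Lemma \ref{interpolation} gives, for large $i$,
\begin{equation}\label{recursion}
y_c(i+1)=\varphi_i^{\Lambda_c}(\theta)\big(y_c(i)+Q_i^{\fs_{c+1}}(\theta)\,y_{c+1}(i)\big).
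\end{equation}
This reads $y(i+1)=\Phi_i(\theta)y(i)$ for a block $\Phi$ with weights $\Lambda_0,\ldots,\Lambda_r$. The block has the required shape because $|\Lambda_c|<|\Lambda_{c+1}|$. The matrices $\Phi_{-u}$ with $u\geq1$ are regular at $t=\theta$, so (\ref{periodicity}) gives
$$y(d)\equiv\Phi_{1-m,0}(\theta)\,\Phi_{m,d-m+1}(\theta)\,y(m)\pmod P.$$
The coordinate $y_0(d)$ is $F_d(\fs_1,\ldots,\fs_r)$.
\end{proof}

\subsection{The Galois group}\label{galois}

We recall \cite[Theorem 4.2.11]{PAP}. Let $F\subset F'\subset L$ be fields with $L/F'$ separable. Let $\tau$ be an automorphism of $L$ with fixed field $F$, which restricts to an automorphism of $F'$. Suppose that $\Upsilon\in\GL_N(L)$ satisfies $\tau\Upsilon=\Phi\Upsilon$ with $\Phi\in\GL_N(F')$. Then the Zariski closure of $\Upsilon$ over $F'$ is a torsor, for right multiplication, under a closed subgroup scheme of $\GL_N$ defined over $F$.

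We use this to put a triangular system in reduced form, in the sense of \cite[Chapter 1]{VS}.

\begin{Proposition}\label{reduced}
Let $\Phi$ be a triangular system. There are a smooth connected group $\Gamma$ over $\CCC$ with $T\subset\Gamma\subset B$, and a unipotent $z\in B(\KK(t))$, with the following properties.
\begin{enumerate}
\item The matrix $\Psi=z_1^{-1}\Phi z$ belongs to $\Gamma(\KK(t))$.
\item Let $(E,\rho)$ be a finite-dimensional representation of $\Gamma$ over $\CCC$. If a subspace $\UU\subset E\otimes\KK(t)$ satisfies $\tau\UU=\rho(\Psi)\UU$, then $\UU=U\otimes\KK(t)$ for a subrepresentation $U\subset E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $L_0=\bigcup_\nu\CCC((\theta^{1/q^\nu}))$ and $L=L_0(\xi_0,\ldots,\xi_s)$, with new variables $\xi_\iota$. The field $L$ is separable over $\KK(t)$. Let $c_\lambda\in\CCC^\times$ be the constant term of the series $\varphi^\lambda\in L_0$; the $c_\lambda$ are pairwise distinct. We extend $\tau$ to $L_0$ termwise, and to $L$ by $\tau\xi^\lambda=c_\lambda\xi^\lambda$.

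The fixed field of $L$ is $\CCC$. Indeed, write a non-zero fixed element as a quotient of coprime polynomials of $L_0[\xi]$, with some coefficient of the denominator equal to $1$, say that of $\xi^\mu$. Then $\tau$ multiplies both polynomials by $c_\mu$. So a non-zero coefficient $a$ of $\xi^\lambda$ in either of them satisfies $\tau a=c_\mu c_\lambda^{-1}a$. This forces $a$ to have order $0$ in $\theta$, then $\lambda=\mu$, and then $a\in\CCC$.

The entries of $\Phi^{\pm1}$ are power series in some $\theta^{1/q^\nu}$. Let $\overline\Phi\in B(\CCC)$ be the constant term. The map $\Theta\mapsto\Phi^{-1}(\tau\Theta)\overline\Phi$ is a contraction on the elements of $B(\CCC[[\theta^{1/q^\nu}]])$ with constant term $1$; let $\Theta$ be its fixed point. As the $c_\lambda$ are distinct, we have $\overline\Phi=u\diag(c_{\lambda^{(a)}})u^{-1}$ with $u\in B(\CCC)$. Then
$$\Upsilon=\Theta u\diag(\xi^{\lambda^{(a)}})\in B(L)$$
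satisfies $\tau\Upsilon=\Phi\Upsilon$.

Let $X\subset B$ be the Zariski closure of $\Upsilon$ over $\KK(t)$. It is a torsor under a group scheme $\Gamma\subset B$ defined over $\CCC$. Its coordinate ring embeds in $L$, so $X$ is geometrically reduced and $\Gamma$ is smooth. For $x\in(\CCC^\times)^{s+1}$, the $L_0$-automorphism $\xi\mapsto x\xi$ of $L$ multiplies $\Upsilon$ on the right by $\diag(x^{\lambda^{(a)}})$. Hence $T\subset\Gamma$, and $\Gamma=T\ltimes\Gamma_u$, where $\Gamma_u$ is the kernel of the projection to $T$.

Put $\kappa(x)=\diag(x^{-|\lambda^{(a)}|})\in T$. For $\gamma\in B$,
\begin{equation}\label{contraction}
\lim_{x\to0}\kappa(x)\gamma\kappa(x)^{-1}\quad\text{is the diagonal part of }\gamma.
\end{equation}
Thus $\Gamma_u$ is the subgroup of $\Gamma$ contracted to $1$ by a cocharacter. Such a subgroup of a smooth affine group is smooth, connected and split unipotent \cite[Propositions 2.1.8 and 2.1.10]{CGP}. So $\Gamma$ is connected and is a successive extension of copies of $\GG_m$ and $\GG_a$. The torsor $X$ therefore has a point $z$ over $\KK(t)$. Multiplying $z$ by a point of $T$, we make it unipotent.

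Now $\Upsilon'=z^{-1}\Upsilon\in\Gamma(L)$ is Zariski dense in $\Gamma$ over $\KK(t)$, and $\tau\Upsilon'=\Psi\Upsilon'$. This proves (1).

In (2), the space $\rho(\Upsilon')^{-1}(\UU\otimes L)$ is stable under $\tau$. Its reduced echelon basis is then fixed by $\tau$, so the space equals $U\otimes L$ with $U\subset E$. The condition $\rho(\gamma)U=\UU$ is closed and defined over $\KK(t)$. It holds at $\gamma=\Upsilon'$, hence on all of $\Gamma$. Taking $\gamma=1$ gives $\UU=U\otimes\KK(t)$, and then $U$ is stable under $\Gamma$.
\end{proof}

\begin{Lemma}\label{classfunctions}
An element of $\CCC[\Gamma]$ invariant under conjugation is a linear combination of the $\chi^\lambda$. Every non-zero subspace of $\CCC[\Gamma]$ stable under conjugation contains a non-zero linear combination of the $\chi^\lambda$.
\end{Lemma}

\begin{proof}
By (\ref{contraction}), a function invariant under conjugation by $\kappa$ factors through the projection to $T$. This gives the first assertion.

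Consider the geometric points $\gamma$ of $\Gamma$ such that $\chi^{\lambda^{(a)}}(\gamma)\neq\chi^{\lambda^{(b)}}(\gamma)$ whenever $\lambda^{(a)}\neq\lambda^{(b)}$. They are dense, and they are semisimple. Since $\Gamma$ is connected and solvable, they are conjugate in $\Gamma$ to points of $T$ \cite[Theorem 10.6]{BOR}. So a non-zero stable subspace contains a function which does not vanish on $T$. Its component of weight zero for conjugation by $\kappa$ lies in the subspace and has the same restriction to $T$.
\end{proof}

We now take $m$ larger if necessary, so that a common denominator $g^{\circ}$ of $\Psi^{\pm1}$ and $z^{\pm1}$ satisfies $g^\circ_i(\theta)\neq0$ for $|i|\geq m-1$. This is possible because $g^\circ_i(\theta)=\tau^i(g^\circ(\theta_{-i}))$ and $g^\circ$ has finitely many roots.

We write $\KK[\Gamma]=\KK\otimes_{\CCC}\CCC[\Gamma]$, where $\CCC\to\KK$ is given by $t\mapsto\theta$. By (\ref{periodicity}), the matrices $\Psi_{m,d-m+1}(\theta)$ reduce to the element $z_{1-m}(\theta)^{-1}Rz_m(\theta)$ of $\GL_N(\AAA_s)$. We therefore have a homomorphism of $\KK$-algebras
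$$\ev:\KK[\Gamma]\to\AAA_s,\qquad f\mapsto\big(f(\Psi_{m,d-m+1}(\theta))\bmod P\big)_P.$$
By Lemma \ref{generation}, every element of $\ZZZ_s$ lies in the image of such a homomorphism.

\subsection{Elimination}\label{elimination}

The following proposition is the heart of the paper.

\begin{Proposition}\label{key}
Let $f\in\KK[\Gamma]$ and $w=\ev(f)$. At least one of the following holds.
\begin{enumerate}
\item The function $f$ is a $\KK$-linear combination of characters $\chi^\lambda$ with $\lambda_0=0$, and $w\in\ZZZ_s^{\rm rat}$.
\item There are $C,\delta>0$ with the following property. For all $0\leq h\leq d$ and all non-zero $a\in\Fs[\theta]$ of degree $\leq d$, there are at most $Cq^{d-\delta h}$ primes $P$ of degree $d$ such that $aw_P$ is congruent modulo $P$ to a polynomial $y_P\in\Fs[\theta]$ of degree $\leq d-h$.
\end{enumerate}
\end{Proposition}

We assume that (1) fails, and we fix $d$, $h$ and $a$. All implied constants are independent of these three data. In \S\ref{system} we attach to them a linear system over $\KK$, which does not depend on $P$. In \S\ref{stabilization} and \S\ref{zeros} we describe its solutions. In \S\ref{reduction} we reduce it modulo $P$.

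\subsubsection{The linear system}\label{system}

Choose a finite-dimensional subspace $V\subset\CCC[\Gamma]$, stable under left and right translations, with $1\in V$ and $f\in\KK\otimes V$. Let $r=\dim V$. The group $\Gamma$ acts on both sides of the dual space $V^*$. A point $\gamma$ of $\Gamma$ defines by evaluation a vector $[\gamma]$ of $V^*$, and $\gamma'[\gamma]\gamma''=[\gamma'\gamma\gamma'']$. We also let $\Gamma$ act on both sides of $V^*\oplus\CCC$, trivially on the second summand.

We fix a basis of $V^*$ containing $[1]$. All degrees, values and twists of vectors refer to coordinates in this basis. In particular, $f$ is a linear form with coefficients in $\KK$, and $f_j$ denotes the form obtained by applying $\tau^j$ to these coefficients.

Choose $\nu$ and a non-zero $g\in\Fs[\theta^{1/q^\nu},t]$ such that $g$ times the matrices of left and right multiplication by $\Psi^{\pm1}$ on $V^*$ have entries in $\Fs[\theta^{1/q^\nu},t]$. We may assume that the coefficients of $f$ lie in $\Fs(\theta^{1/q^\nu})$. We can take for $g$ a power of $g^\circ$ times an element of $\Fs[t]$, so that
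\begin{equation}\label{regular}
g_i(\theta_j)\neq0\qquad\text{if }|i-j|\geq m.
\end{equation}
Let $c\geq1$ bound the degrees in $t$ of $g$ and of the entries just mentioned.

For $2m\leq n\leq d$, let $W_n$ be the $\KK$-vector space of the pairs $(M,y)\in(V^*\oplus\CCC)\otimes\KK(t)$ with coordinates in $\KK[t]$, such that
$$\deg_tM\leq c(d-n),\qquad\deg_ty\leq c(d-n)+d-h,$$
and
\begin{equation}\label{equations}
a(\theta_j)\,f_j\big((\Psi_{0,j-m+1}\,M\,\Psi_{j+m,n})(\theta_j)\big)-y(\theta_j)=0\qquad\text{for }m\leq j\leq n-m.
\end{equation}
By (\ref{regular}), each factor $\Psi_i$ in the $j$-th equation acts by a matrix which is regular and invertible at $t=\theta_j$. Let $\EE_n$ be the $\KK(t)$-span of $W_n$.

\subsubsection{Stabilization}\label{stabilization}

Let $n>2m$ and $(M,y)\in W_n$. Then both
$$g_{n-1}\cdot(M\Psi_{n-1},\,y)\qquad\text{and}\qquad\tau^{-1}\big(g\cdot(\Psi M,\,y)\big)$$
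belong to $W_{n-1}$. Indeed, the degrees increase by at most $c$. The $j$-th equation for the first pair is a multiple of the $j$-th equation for $(M,y)$. The $j$-th equation for the second pair is the image under $\tau^{-1}$ of a multiple of the $(j+1)$-th equation for $(M,y)$. Hence
\begin{equation}\label{inclusions}
\EE_n\Psi_{n-1}\subset\EE_{n-1},\qquad\Psi\EE_n\subset\tau\EE_{n-1}.
\end{equation}

We put
$$\delta=\frac1{(r+1)c+1}\leq\frac13,\qquad e=\lfloor\delta(h-2m)\rfloor-r-2.$$
If $e<0$, then $h$ is bounded and there is nothing to prove. So we assume $e\geq0$. We have $d-e-r-2\geq2m$. The $r+3$ spaces $\EE_{d-e},\ldots,\EE_{d-e-r-2}$ have non-decreasing dimensions between $0$ and $r+1$. We can therefore fix $n$ with
\begin{equation}\label{choice}
e\leq d-n\leq e+r+1<\delta(h-2m),\qquad\dim\EE_n=\dim\EE_{n-1}.
\end{equation}

For this $n$, both inclusions (\ref{inclusions}) are equalities. The space
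$$\UU=\EE_n\Psi_{0,n}=\EE_{n-1}\Psi_{0,n-1}$$
then satisfies
$$\tau\UU=(\tau\EE_{n-1})\Psi_{1,n}=\Psi\EE_n\Psi_{1,n}=\Psi\,\UU\,\Psi^{-1}.$$
By Proposition \ref{reduced} (2), we have $\UU=U\otimes\KK(t)$, where $U\subset V^*\oplus\CCC$ is stable under conjugation by $\Gamma$.

\subsubsection{A zero estimate}\label{zeros}

For a subspace $\mathcal V\subset\KK(t)^{r+1}$ and $x\in\KK$, we write $\mathcal V(x)$ for the set of values at $t=x$ of those vectors of $\mathcal V$ which are regular there. It is a $\KK$-vector space of the same dimension as $\mathcal V$. We put $\eta=\Psi_{1-m,m}$.

\begin{Lemma}\label{fibre}
The linear form $(M,y)\mapsto a(\theta)f(M)-y$ vanishes on $(\UU\eta^{-1})(\theta)$.
\end{Lemma}

\begin{proof}
Since $U$ is stable under conjugation, we have, for $m\leq j\leq n-m$,
$$\Psi_{0,j-m+1}\,\EE_n\,\Psi_{j+m,n}=\Psi_{0,j-m+1}\,\UU\,\Psi_{0,j+m}^{-1}=\UU\,\Psi_{j-m+1,j+m}^{-1}=\tau^j(\UU\eta^{-1}).$$
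Suppose that the lemma is false. Then, for every such $j$, the $j$-th equation (\ref{equations}) defines a proper subspace of $\EE_n(\theta_j)$.

Choose a $\KK(t)$-basis of $\EE_n$ inside $W_n$, and a non-zero maximal minor of its matrix of coordinates. The values at $\theta_j$ of the basis vectors lie in that proper subspace, so they are linearly dependent. Hence the minor vanishes at the $n-2m+1$ distinct points $\theta_j$. Its degree in $t$ is at most $(r+1)c(d-n)+d-h$. It follows that $h-2m<(d-n)/\delta$, which contradicts (\ref{choice}).
\end{proof}

\begin{Lemma}\label{relation}
There are $c_\lambda\in\CCC$, not all zero, indexed by the $\lambda$ with $\chi^\lambda\in V$, such that
$$\sum_\lambda c_\lambda\,\chi^\lambda(\Psi_{0,n})\,\chi^\lambda(M)=0\qquad\text{for all }(M,y)\in W_n.$$
\end{Lemma}

\begin{proof}
We first note that if a linear combination of characters lies in $V$, then so does each character occurring in it, because $V$ is stable under translations. Let $U'$ be the projection of $U$ to $V^*$. If $U'\neq V^*$, its annihilator in $V$ is non-zero and stable under conjugation. By Lemma \ref{classfunctions} it contains a non-zero element $\sum c_\lambda\chi^\lambda$, and we are done. It remains to exclude the case $U'=V^*$.

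In that case $U$ does not contain $(0,1)$, by Lemma \ref{fibre}. So $U$ is the graph of an element $\psi\in V$ invariant under conjugation, and $\psi=\sum c_\lambda\chi^\lambda$ by Lemma \ref{classfunctions}. Then $\UU\eta^{-1}$ is the graph of
$$\psi'=\sum_\lambda c_\lambda\,\chi^\lambda(\eta)\,\chi^\lambda.$$
If $\psi'$ had a pole at $t=\theta$, then $(\UU\eta^{-1})(\theta)$ would contain $(0,1)$, again against Lemma \ref{fibre}. So $\psi'$ is regular there, and the same lemma gives $a(\theta)f=\psi'(\theta)$.

Now $\chi^\lambda(\eta)=\prod_{|i|<m}\varphi_i^\lambda$ has order exactly $-\lambda_0$ at $t=\theta$, and the characters are linearly independent. Therefore $c_\lambda=0$ if $\lambda_0>0$, and
$$a(\theta)f=\sum_{\lambda_0=0}c_\lambda(\theta)\,\chi^\lambda(\eta)\,\chi^\lambda.$$
When $\lambda_0=0$, the congruences (\ref{basiccongruences}) give $\chi^\lambda(\eta)\ev(\chi^\lambda)=\prod_\iota\widehat\omega(t_\iota)^{-\lambda_\iota}$. Thus (1) of Proposition \ref{key} holds, contrary to our assumption.
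\end{proof}

\subsubsection{Reduction modulo $P$}\label{reduction}

We may assume that $d$ is large. We discard two sets of primes of degree $d$.

The first consists of the primes dividing $g_u(\theta)$ for some $u$ with $m\leq u\leq d-m$. For $u\leq d/2$, this element is a non-zero polynomial in $\theta^{1/q^\nu}$ of degree $O(q^u)$. For $u>d/2$, a prime dividing it also divides $g(\theta_{d-u})$, which is non-zero of degree $O(q^{d-u})$. So this set has $O(q^{d/2})$ elements.

To define the second set, we regard (\ref{equations}) as a linear system in the coefficients of $M$ and $y$. We multiply the $j$-th equation by the $g_i(\theta_j)$ with $0\leq i<n$ and $|i-j|\geq m$, and by the $j$-th twist of a common denominator of the coefficients of $f$. Its coefficients then become polynomials in $\theta^{1/q^\nu}$ over $\Fs$, of degree $O(q^n+dq^j)$. Indeed, each $(g_i\Psi_i)(\theta_j)$ contributes $O(q^i+q^j)$, while $a(\theta_j)$, $f_j$ and the powers of $\theta_j$ contribute $O(dq^j)$.

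Let $\Delta$ be a non-zero minor of this system, of the largest possible size. Summing over $j$, we find $\deg\Delta=O(dq^n)$. The second set consists of the primes of degree $d$ dividing $\Delta$, and it has $O(q^n)$ elements. For any other prime, the rank of the system does not drop modulo $P$. By Cramer's rule, every solution modulo $P$ is then the reduction of a $P$-integral element of $W_n$.

Now let $P$ be a prime which has not been discarded, and suppose that $aw_P\equiv y_P\pmod P$ with $\deg y_P\leq d-h$. We apply $\tau^j$ to this congruence, for $m\leq j\leq n-m$. The coefficients of $a$ and $y_P$ are fixed by $\tau$, so
$$a(\theta_j)\,f_j\big([\Psi_{j+m,d+j-m+1}](\theta_j)\big)\equiv y_P(\theta_j)\pmod P.$$
We factor
$$\Psi_{j+m,d+j-m+1}=\Psi_{d,d+j-m+1}\,\Psi_{n,d}\,\Psi_{j+m,n}.$$
All the denominators $g_i(\theta_j)=\tau^j(g_{i-j}(\theta))$ occurring here are prime to $P$. Hence, at $t=\theta_j$ and modulo $P$, the first factor may be replaced by $\Psi_{0,j-m+1}$. This shows that the pair
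$$(M^*,y^*)=g_ng_{n+1}\cdots g_{d-1}\cdot\big([\Psi_{n,d}],\ y_P(t)\big)$$
solves (\ref{equations}) modulo $P$. It satisfies the degree conditions. It is therefore congruent to a $P$-integral element $(M,y)$ of $W_n$.

We apply Lemma \ref{relation} to $(M,y)$, and we reduce the identity for the Gauss extension of the $P$-adic valuation to $\KK(t)$. This valuation is trivial on $\CCC$, and the $g_i$ and $\varphi_i^\lambda$ are units for it. We get $\sum_\lambda c_\lambda\chi^\lambda(\Psi_{0,d})\equiv0$. By (\ref{basiccongruences}), this is the equality
\begin{equation}\label{torusrelation}
\sum_\lambda c_\lambda\,P(t)^{-\lambda_0}P(t_1)^{\lambda_1}\cdots P(t_s)^{\lambda_s}=0\qquad\text{in }\CCC.
\end{equation}
The $c_\lambda$ depend on $d$, $h$ and $a$, but not on $P$.

The number of $P$ satisfying (\ref{torusrelation}) is bounded in terms of $V$ alone. To see this, write the equation as $H(P(t),P(t_1),\ldots,P(t_s))=0$. Here $H$ is a non-zero polynomial over $\FF_q[t,t_1,\ldots,t_s]$ with partial degrees $<q^u$, and $u$ depends only on $V$. For $\iota=s,\ldots,1$ in turn, divide $H$ by the largest power of $t_\iota-t^{q^{u\iota}}$ which divides all its coefficients, and then substitute $t_\iota=t^{q^{u\iota}}$. We end with a non-zero polynomial $H^*$ over $\FF_q[t]$ such that $P(t)$ is a root of $H^*(Y,Y^{q^u},\ldots,Y^{q^{us}})$. This last polynomial is non-zero and has degree $<q^{u(s+1)}$.

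In total we have counted $O(q^{d/2}+q^n+1)$ primes. Since $n\leq d-e$, this is $O(q^{d-\delta h})$, and Proposition \ref{key} is proved.\qed

\subsection{Proof of Theorem \ref{main}}

Write $w=\ev(f)$. As $w\notin\ZZZ_s^{\rm rat}$, assertion (2) of Proposition \ref{key} holds. Put $h'=\lfloor h/2\rfloor$. By linear algebra there are $a,b\in\Fs[\theta]$ with $a\neq0$, $\deg a\leq h'$ and $\deg(a\alpha-b)<-h'$. If $\deg(w_P/P-\alpha)<-h$, then
$$aw_P-bP=P\Big(a\Big(\frac{w_P}P-\alpha\Big)+(a\alpha-b)\Big)$$
has degree $<d-h'$. So there are at most $Cq^{d-\delta h'}$ such primes. The theorem follows, with $\delta/2$ in place of $\delta$.\qed

\subsection{Proof of Theorem \ref{vanishing}}\label{injective}

Let $f\in\KK[\Gamma]$ be non-zero, and let $\chi=\chi^{(1,0,\ldots,0)}$. The functions $f$ and $\chi f$ cannot both be linear combinations of characters with $\lambda_0=0$. So (2) of Proposition \ref{key} holds for one of them. We take $a=1$ and $h=d$. Since $\ev(\chi)$ is a unit, $\ev(f)$ vanishes at only $O(q^{(1-\delta)d})$ primes of degree $d$. This proves the first assertion. It also shows that {\em the homomorphism $\ev$ is injective}. Finally, two non-zero elements of $\ZZZ_s$ are both non-zero at almost all primes, so their product is non-zero.\qed

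\section{Properties of finite zeta values}

\subsection{Proof of Theorem \ref{independence}}

The relation for $p$-th powers is clear. The assertion for $n\equiv|I|\pmod{q-1}$ follows from the second part of Lemma \ref{interpolation}, together with (\ref{periodicity}) and (\ref{basiccongruences}). For the independence, we need to know that the other sums do not telescope.

\begin{Lemma}\label{nonsplit}
Let $\fs=(n;I)$ with $n\not\equiv|I|\pmod{q-1}$. There is no $G\in\KK(t)$ such that $Q^\fs=\varphi^\fs G_1-G$.
\end{Lemma}

\begin{proof}
Suppose that $G$ exists. Then $F_i(\fs)=\beta+G_i(\theta)\pi^\fs(i)$ for all large $i$, with $\beta\in\KK$. If $G\neq0$, there is $x\in\ZZ[1/p]$ such that
$$\deg_\theta\big(G_i(\theta)\pi^\fs(i)\big)=\Big(x+\frac{|I|-n}{q-1}\Big)q^i+O(1).$$
The coefficient of $q^i$ is non-zero, because $(|I|-n)/(q-1)\notin\ZZ[1/p]$. It is negative, because the $F_i(\fs)$ are bounded. So, whether or not $G=0$, the series
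$$\zeta=\sum_{a\text{ monic}}a^{-n}\prod_{\iota\in I}a(t_\iota)\in\FF_q[t_1,\ldots,t_s][[1/\theta]]$$
equals $\beta$. Hence $D\zeta=D'$ with $D,D'\in\FF_q[\theta^{1/q^\nu},t_1,\ldots,t_s]$ and $D\neq0$, for some $\nu$.

Choose integers $u_\iota$ with $\sum_\iota q^{-u_\iota}\leq1/2$, such that $D$ does not vanish at the point $t_\iota=\theta_{-u_\iota}$. The coefficient of $\theta^{-k}$ in $\zeta$ has degree $\leq k$ in each $t_\iota$. So $\zeta$ converges at this point, and its value there is algebraic over $K$. For $u\geq\max u_\iota$, the $q^u$-th power of this value is the Carlitz zeta value $\sum_aa^{-k}$ at the positive integer $k=nq^u-\sum_{\iota\in I}q^{u-u_\iota}$. This contradicts Yu's theorem that all such values are transcendental \cite{YU}.
\end{proof}

Let $\fs_1,\ldots,\fs_k$ be distinct indices as in the theorem. Let $\Phi$ be the direct sum of the basic blocks and of the blocks
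$$\begin{pmatrix}1&Q^{\fs_j}\\0&\varphi^{\fs_j}\end{pmatrix},\qquad1\leq j\leq k.$$
The matrix $\Upsilon$ of \S\ref{galois} can be constructed block by block, so that $\Gamma$ and $z$ are block diagonal. Let $x_j$ be the upper right entry of the $j$-th block. These functions embed $\Gamma_u$ in $\GG_a^k$ as a smooth subgroup stable under $T$.

Suppose that $\Gamma_u\neq\GG_a^k$. Then, over an algebraic closure of $\CCC$, some non-zero additive polynomial vanishes on $\Gamma_u$. The space of these polynomials is stable under $T$. By the condition on the indices, the vectors $p^a\fs_j$ are pairwise distinct, so the monomials $x_j^{p^a}$ have pairwise distinct weights. Hence some $x_j$ vanishes on $\Gamma_u$, and so on $\Gamma$. The $j$-th block of $\Psi=z_1^{-1}\Phi z$ is then diagonal. This means that $Q^{\fs_j}=\varphi^{\fs_j}G_1-G$ with $G=x_j(z)$, against Lemma \ref{nonsplit}.

Thus $\KK[\Gamma]$ is the polynomial ring in $x_1,\ldots,x_k$ over $\KK[T]$. By the proof of Lemma \ref{generation}, $\ev$ maps the standard characters of $T$ to non-zero multiples of $\widehat\pi$ and of the $\widehat\omega(t_\iota)^{-1}$. Since $z$ is unipotent, the same proof gives
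$$Z_\AAA(\fs_j)=\ev\big(\pi^{\fs_j}(m)\,x_j+\beta_j+\beta_j'\chi^{\fs_j}\big),\qquad\beta_j,\beta'_j\in\KK.$$
As $\pi^{\fs_j}(m)\neq0$ and $\ev$ is injective, the theorem follows.\qed

\subsection{Proof of Corollary \ref{conjectures}}

Theorem \ref{independence} gives the transcendence of $\widehat\pi$. It also gives $Z_\AAA(n;s)\neq0$ for $n\not\equiv s\pmod{q-1}$; when $s=0$ we first remove the factors $p$ from $n$. Assume now that $n\equiv s\pmod{q-1}$. If $\ell_q(n)>s$, then $Z_\AAA(n;s)=0$ by \cite[Theorem 10]{PP}.

If $\ell_q(n)\leq s$, then $s-\ell_q(n)$ is a non-negative multiple of $q-1$. Starting from the base-$q$ expansion of $n$, and replacing repeatedly a term $q^u$ by $q$ terms $q^{u-1}$, we can write $n=q^{u_1}+\cdots+q^{u_s}$ with $u_\iota\in\ZZ$. The reduction of $F_d(n;s)$ is a polynomial in $t_1,\ldots,t_s$ over $A/PA$. At $t_\iota=\theta_{u_\iota}\bmod P$, each term $a^{-n}a(t_1)\cdots a(t_s)$ becomes $1$. The sum is then $1+q+\cdots+q^{d-1}=1$. Hence $Z_\AAA(n;s)\neq0$.\qed

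\section{Further properties of finite multi-zeta values}

In this section $s=0$.

\subsection{Proof of Theorem \ref{irrational}}

The idea is that a relation which holds modulo the primes of large degree $d$ must also hold for the empty sums, which correspond to $d=0$.

By the interpolation formula of Anderson and Thakur \cite[(3.7.4)]{AT90}, for each $n\geq1$ there is $H^{(n)}\in\CCC[\theta]$ such that $S_i(n)=H^{(n)}_i(\theta)/l_i^n$ for all $i\geq0$. In particular, $H^{(n)}(\theta)=1$. We take $(t-\theta)^{-n}H^{(n)}$ for the function $Q$ of Lemma \ref{interpolation}. Then (\ref{recursion}) holds for all $i\geq1$, and the block attached to $(n_1,\ldots,n_r)$ is
$$(1+\mathsf H)\diag\big((t-\theta)^{-\Lambda_0},\ldots,(t-\theta)^{-\Lambda_r}\big).$$
Here $\mathsf H$ has the entries $H^{(n_1)},\ldots,H^{(n_r)}$ just above the diagonal, and zeros elsewhere. The inverse of this block is regular at $t=\theta$. Its value there has upper left entry $1$. This value kills the vector $y(1)=(0,\ldots,0,1,1)^{\top}$, because $y(1)$ is the last column of $1+\mathsf H(\theta)$ and $\Lambda_r>0$.

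Suppose that $\sum_j\beta_jZ_\AAA(\boldsymbol n_j)=\beta$, with $\beta,\beta_j\in K$ and non-empty lists $\boldsymbol n_j$. Let $\Phi$ be the direct sum of the corresponding blocks and of the basic block $(t-\theta)^{-1}$. Then $\Phi^{-1}$ is regular at $t=\theta$, and so is $\Phi_i^{\pm1}$ for $i\neq0$. For a matrix $M$ with diagonal blocks $M^{(j)}$, put
$$\ell(M)=\sum_j\beta_j\,\big(M^{(j)}y^{(j)}(1)\big)_0-\beta\,M^{(1)}_{00}.$$
We have $\ell(\Phi^{-1}(\theta))=-\beta$. Our hypothesis says that $\ell(\Phi_{1,d}(\theta))\equiv0\pmod P$ for all $P$ of large degree $d$.

The matrices $D=\Phi_{1-m,0}z_{1-m}$ and $D'=z_m^{-1}\Phi_{1,m}$ are regular and invertible at $t=\theta$. By (\ref{periodicity}),
$$\Phi_{1,d}(\theta)\equiv(D\Psi_{m,d-m+1}D')(\theta)\pmod P.$$
Since $\ev$ is injective, the linear form $\ell'(M)=\ell(D(\theta)MD'(\theta))$ is zero in $\KK[\Gamma]$. So $\ell'$ is a $\KK$-linear combination of values at $t=\theta$ of linear forms over $\CCC$ which vanish on $\Gamma$. Such forms vanish at the point
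$$\Psi_{1-m,m}^{-1}=D^{-1}\Phi^{-1}D'^{-1}\in\Gamma(\KK(t)),$$
and this matrix is regular at $t=\theta$. Hence $\ell'$ vanishes at its value there. In other words, $\ell(\Phi^{-1}(\theta))=0$, and $\beta=0$.\qed

\subsection{Proof of Corollary \ref{size}}

For (1), we take $\alpha=0$ and $h=\lceil2\delta^{-1}\log_qd\rceil$ in Theorem \ref{main}.

For (2), let $\mathbf e(x)$ be the value of a fixed non-trivial character of $\FF_q$ at the coefficient of $\theta^{-1}$ in $x$. Let $N_d$ be the number of primes of degree $d$, and put
$$\sigma_d(a)=\frac1{N_d}\sum_{\deg P=d}\mathbf e\Big(\frac{aw_P}P\Big),\qquad a\in A.$$
Fix a non-zero $b\in A$. Theorem \ref{main} applies to $w'=bw$. By orthogonality of characters,
$$\frac1{q^h}\sum_{\deg a<h}|\sigma_d(ab)|^2=\frac1{N_d^2}\,\#\Big\{(P_1,P_2)\;;\;\deg\Big(\frac{w'_{P_1}}{P_1}-\frac{w'_{P_2}}{P_2}\Big)<-h\Big\}=O\big(dq^{-\delta h}\big),$$
where $P_1$ and $P_2$ run over the primes of degree $d$. For $h=h(d)$, the right-hand side is summable over $d$. So $\sum_d|\sigma_d(a_db)|^2$ has finite expectation, and $\sigma_d(a_db)\to0$ almost surely. There are countably many $b$, and Weyl's criterion concludes the proof.\qed

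\section{Final remarks}

Proposition \ref{key} concerns arbitrary triangular systems. Theorems \ref{main} and \ref{vanishing} therefore remain true if we adjoin to $\ZZZ_s$ the finite Carlitz multiple polylogarithms of \cite{CM} at points with coordinates in $A$. It suffices to use $Q=u(t-\theta)^{-n}$, with $u\in A$, in (\ref{recursion}).

Our results stop short of full equidistribution. The determinant $\Delta$ of \S\ref{reduction} carries a factor $d$ in its degree, and for this reason Theorem \ref{main} says nothing about balls of fixed radius.

\begin{Question}
Let $w$ be a non-zero finite multi-zeta value, with $s=0$. Can one take $a_d=1$ in Corollary \ref{size} (2)?
\end{Question}

Some restriction on $w\in\ZZZ_0\setminus K$ is needed here. For $w=-1/\widehat\pi$, the coefficients of $w_P/P=P'/P$ are the power sums of the roots of $P$, and the $pk$-th power sum is the $p$-th power of the $k$-th.

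We have not determined which finite multi-zeta values of depth $r\geq2$ vanish. Nor does our method apply to the finite zeta values of Kaneko and Zagier. It depends on the fact that a congruence modulo $P$ has $d$ distinct Frobenius conjugates, whereas a congruence modulo a prime number has only one.

\end{document}
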